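# Sharp accuracy of the Toda approximation to the quantum Mixmaster anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the periodic 3-particle Toda system reproduces the anisotropy spectrum of the quantum Mixmaster universe. The results cover the Weyl-Heisenberg regularised potentials and also the canonical quantization, for which the canyons remain open and the potential contains no small parameter. Near the singularity the relative error of each level is $O(|\Omega|^{-6})$, where $\Omega$ is the logarithm of the scale factor. We compute the leading correction and show that it splits certain Toda doublets, so that this order is optimal. The relative error also tends to zero uniformly over all levels. At fixed volume, the relative error of the $N$-th canonical level is asymptotic to $\pi^2/\ln^2N$.

## I. INTRODUCTION

In the Belinskii-Khalatnikov-Lifshitz picture [1], the geometry near a generic spacelike singularity evolves at each point like a homogeneous universe of Bianchi type VIII or IX. Misner [2] described type IX, the Mixmaster universe, as a particle moving in the plane of anisotropies. The particle is confined by three exponential walls that recede as $\Omega\to-\infty$. A narrow canyon runs to infinity from each corner.

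Adiabatic and vibronic treatments of the quantum model [3] need the eigenvalues of this motion at fixed $\Omega$. The spectrum is known to be discrete. To leading order, a fixed level is given by a harmonic oscillator at large volume and by a triangular box at small volume [4].

Bergeron, Czuchry, Gazeau and Małkiewicz [5] proposed the integrable Toda system as an approximation between these limits. They showed that a Weyl-Heisenberg quantization with smoothing parameter $D>1$ turns the anisotropy potential into a Toda potential plus a remainder of relative size at most $2D^{-12}$. This bound does not improve near the singularity, and it gives no control in the canonical case $D=1$. Later work reviewed the proposal [6] and quantized the Toda part semiclassically [7]. To our knowledge, the size of the error in the spectrum has not been determined.

In this paper we show that the approximation needs no smoothing, and we find its error for every $D\ge1$. At small volume the remainder matters only at the three corners, where the low-lying wave functions vanish to third order. The relative error is therefore $O(|\Omega|^{-6})$, while the best triangular box gives $|\Omega|^{-3}$. We obtain the leading correction, a bound valid for all levels at once, and the exact rate for high levels. These results are stated in Sec. IV A.

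The quantum Toda chain was solved by Gutzwiller [8] and Sklyanin [9]. Its quantization condition at weak coupling, with the resulting $\zeta(3)$ and $\zeta(5)$ terms, is given by Ahn *et al.* [10]. We rederive it only because we need the wave functions with error bounds. Our treatment of the corners follows the theory of singularly perturbed domains [11,12], and the control of the canyons by zero-point energy follows Simon [13]. Weyl laws with a squared logarithm are known for other operators with exponential symbols [14].

The paper is organised as follows. In Sec. II we define the operators and estimate the potential in the canyons and corners. In Sec. III we construct approximate Toda eigenfunctions. In Sec. IV we state and prove the results, which we discuss in Sec. V.

## II. DECOMPOSITION OF THE ANISOTROPY HAMILTONIAN

### A. Definition of the model

The anisotropic part of the Hamiltonian constraint is $\mathbf p^2+36e^{4\Omega}V(\boldsymbol\beta)$. With the unit vectors $u_{1,2}=(\frac12,\pm\frac{\sqrt3}2)$ and $u_3=(-1,0)$,

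$$V=V_T+V_p+1,\qquad V_T=\tfrac13\sum_je^{8u_j\cdot\boldsymbol\beta},\qquad V_p=-\tfrac23\sum_je^{-4u_j\cdot\boldsymbol\beta}.\tag{1}$$

The quantization of [5] replaces $V$ by $D^{16}V_T+D^4V_p+1$. We set

$$x=4\boldsymbol\beta,\quad \epsilon=D^{-12},\quad \mu^2=e^{-2L}=\tfrac34D^{16}e^{4\Omega},\quad d_j=L-u_j\cdot x,\quad w_j=e^{-d_j}.$$

Up to a factor 16 and an additive constant, the quantum Hamiltonian on $L^2(\mathbb R^2)$ is

$$H_\epsilon=-\Delta+U_\epsilon,\qquad U_\epsilon=\sum_jw_j^2-2\epsilon\sum_{j<l}w_jw_l,\qquad 0\le\epsilon\le1.\tag{2}$$

The canonical Mixmaster is $H_1$, and the Toda approximation to $H_\epsilon$ is $H_0$ at the same $L$. Near the singularity $L\simeq2|\Omega|$.

The potential is smooth and bounded below, so $H_\epsilon$ is essentially self-adjoint on $C_c^\infty$. We denote its eigenvalues by $E_1^\epsilon\le E_2^\epsilon\le\dots$. The letters $C,c$ stand for positive constants independent of $L$.

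The $d_j$ are the signed distances to the sides of an equilateral triangle $T_L$ of inradius $L$. Its vertices are $x_j=-2Lu_j$. Note that $w_1w_2w_3=\mu^3$.

### B. Canyons and corners

For a real, locally Lipschitz vector field $X$, expanding $\|\nabla\psi+X\psi\|^2\ge0$ gives

$$-\Delta+|X|^2\ge\operatorname{div}X.\tag{3}$$

Let $\bar w$ be the largest of the $w_j$, and let $\varrho$ be the difference between the two largest. If $w_1\ge w_2\ge w_3$, then $U_1=(\varrho-w_3)^2-4w_2w_3$, with $w_3\le\mu$ and $w_2w_3\le\mu^2$. Hence

$$\tfrac12\varrho^2-5\mu^2\le U_\epsilon\le U_0.\tag{4}$$

Take $X=\varrho\,u_j/\sqrt2$ in the region where $w_j=\bar w$. This field is continuous, since $\varrho$ vanishes where $j$ changes, and $\operatorname{div}X\ge\bar w/\sqrt2$. Thus

$$H_\epsilon\ge\bar w/\sqrt2-5\mu^2.\tag{5}$$

Near the vertex $x_3$ we put $y=x-x_3$ and $w=w_1w_2$. We introduce the $L$-independent corner operator

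$$A_\epsilon=-\Delta+U^\angle_\epsilon,\qquad U^\angle_\epsilon=(w_1-w_2)^2+2(1-\epsilon)w,\tag{6}$$

with quadratic form $a_\epsilon$. Suppose that $w_3\le\mu\le1$. Using $w_1+w_2\le|w_1-w_2|+2\sqrt w$ and $w_3\sqrt w\le\mu^2$, we find

$$|U_\epsilon-U^\angle_\epsilon|\le\mu\,(6+U_\epsilon^\angle).\tag{7}$$

Eq. (3) with $X=(w_1-w_2)(u_1-u_2)/\sqrt3$ yields

$$A_\epsilon\ge\tfrac{\sqrt3}2(w_1+w_2)\ge\sqrt{3w}.\tag{8}$$

We also have $A_\epsilon\ge-\Delta$, and $w_1\ge1$ on half of each circle $|y|=\text{const}$. The Poincaré inequality on these circles then gives the Hardy inequality

$$\int\frac{|\psi|^2}{1+|y|^2}\,dy\le C\,a_\epsilon[\psi].\tag{9}$$

### C. Steep-wall limit

For a vector $q$ we write $q_j=u_j\cdot q$, so that $|q|^2=\frac23\sum q_j^2$. The symmetry group of the triangle maps a vector with components $(p_1,p_2,p_3)$ to the cyclic permutations of $(p_1,p_2,p_3)$ and of $-(p_1,p_3,p_2)$. We assign $\operatorname{sgn}q=+1$ to the first three and $\operatorname{sgn}q=-1$ to the others.

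For integers $m,n\ge1$ let $(n_1,n_2,n_3)=(m,n,-m-n)$. The Dirichlet eigenfunctions of $T_1$ are the sums $\sum_q\operatorname{sgn}q\,e^{iq\cdot x+2iq_3}$ over the orbit of $p_j=\pi n_j/3$. They form a complete orthogonal system [15], and each has squared norm $6|T_1|=18\sqrt3$. The eigenvalue, and a second quantity needed below, are

$$\lambda_{mn}=\frac{4\pi^2}{27}(m^2+mn+n^2),\qquad \nu_{mn}=\frac{\pi^3}{27}\,mn(m+n).\tag{10}$$

Let $\lambda_N$ be these eigenvalues in increasing order. We claim that for large $L$, uniformly in $\epsilon$ and $N$,

$$E_N^\epsilon=\frac{\lambda_N}{L^2}\Big(1+O\big(\tfrac{\ln L}L\big)\Big)\qquad\text{whenever } E_N^0\le L^{55}.\tag{11}$$

The upper bound holds for all $N$. It follows from the min-max principle, because $U_0\le3L^{-4}$ on $T_{L-2\ln L}$.

For the lower bound, let $\psi$ be a unit vector in the span of the first $N$ eigenfunctions, and put $E_*=E_N^\epsilon+5\mu^2$. By (4) and (5), $\|\nabla\psi\|^2\le E_*$ and $\int\bar w|\psi|^2\le\sqrt2E_*$. With $s=60\ln L$, the mass of $\psi$ outside $T_{L+s}$ is therefore at most $\sqrt2E_*L^{-60}$. Cutting $\psi$ off between $T_{L+s}$ and $T_{L+s+1}$ gives a Dirichlet trial function with Rayleigh quotient at most $E_*(1+CL^{-5})$. The min-max principle now gives (11).

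## III. TODA WAVES AT SMALL VOLUME

### A. Waves in a corner

Let $\mathbf k$ be a small real vector with components $p_j$. Define $\alpha_j$ by $\alpha_3-\alpha_1=p_1$, $\alpha_2-\alpha_3=p_2$ and $\sum\alpha_j=0$. With $Y_j=w_j^2/4$, we use the Whittaker function in its Mellin-Barnes form [16]:

$$\Psi_{\mathbf k}=\frac14\iint G\,Y_1^{-s_1}Y_2^{-s_2}\frac{ds_1ds_2}{(2\pi i)^2},\qquad G=\frac{\prod_j\Gamma(s_1-i\alpha_j)\Gamma(s_2+i\alpha_j)}{\Gamma(s_1+s_2)}.\tag{12}$$

The contours are $\operatorname{Re}s_j=\sigma_j>0$. By Stirling's formula, $G$ decays exponentially along vertical lines. It obeys

$$G(s_1+1,s_2)+G(s_1,s_2+1)=\big(s_1^2-s_1s_2+s_2^2+\tfrac14|\mathbf k|^2\big)G(s_1,s_2).$$

Since $\Delta$ multiplies $Y_1^{-s_1}Y_2^{-s_2}$ by $4(s_1^2-s_1s_2+s_2^2)$, it follows that $A_0\Psi_{\mathbf k}=|\mathbf k|^2\Psi_{\mathbf k}$.

We denote the real zero-energy solution $\Psi_0$ by $h$. Estimating the integral gives

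$$|\Psi_{\mathbf k}|+|\nabla\Psi_{\mathbf k}|+|\mathbf k|^{-1}|\Psi_{\mathbf k}-h|\le C_\sigma\,e^{2\sigma_1d_1+2\sigma_2d_2}.\tag{13}$$

We apply this bound with $\sigma_j=\frac18$ where $d_j\ge0$, and with $\sigma_j=1$ where $d_j<0$. In particular, $w|\Psi_{\mathbf k}|\le Ce^{-0.6|y|}$, and $w|\Psi_{\mathbf k}|^2$ decays exponentially.

Now suppose that all $p_j\neq0$. Take $\sigma_1=\frac18$ and move the second contour to $\sigma_2=-\frac12$. At the pole $s_2=-i\alpha_b$ the denominator of $G$ cancels one factor, and the remaining integral is a Bessel function:

$$\Psi_{\mathbf k}=\frac12\sum_b\Gamma(i\alpha_a-i\alpha_b)\Gamma(i\alpha_c-i\alpha_b)\,(Y_1^{1/2}Y_2)^{i\alpha_b}K_{i(\alpha_a-\alpha_c)}(w_1)+O(e^{d_1/4-d_2}).\tag{14}$$

Here $\{a,b,c\}=\{1,2,3\}$. The error bound is uniform in $\mathbf k$ and also holds for the gradient. A similar formula holds with the two walls exchanged.

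Each term of (14) is a plane wave along the wall $d_1=0$ times a Bessel function. We call such a sum a wall function. Uniformly for $|p|\le1$,

$$K_{ip}(e^{-d})=\mathbb 1_{d>0}\,\frac{|\Gamma(1+ip)|}p\sin\big(pd+\delta(p)\big)+O(e^{-|d|}),\qquad\delta(p)=p\ln2+\arg\Gamma(1+ip).\tag{15}$$

A wall function is therefore determined by its plane-wave part, that is, by its limiting form far from the wall.

For $\Psi_{\mathbf k}$ the plane-wave part is the sum of the six double residues of (12). These are $\frac14\,4^{iq_3}\Gamma(-iq_1)\Gamma(-iq_2)\Gamma(iq_3)e^{iq\cdot y}$, with $q$ in the orbit of $\mathbf k$. Hence the rescaled solution

$$\Phi^{(3)}(x)=\frac{-4i\,p_1p_2p_3}{\prod_j|\Gamma(1+ip_j)|}\,\Psi_{\mathbf k}(x-x_3)$$

has the plane-wave part

$$\Phi(x)=\sum_q\operatorname{sgn}q\,\exp\Big(iq\cdot x+2i\vartheta(q_3)-i\sum_j\delta(q_j)\Big),\qquad\vartheta(p)=Lp+\delta(p).\tag{16}$$

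### B. Quantization condition

We fix $(m,n)$ and impose the Bethe equations

$$\vartheta(p_j)-\vartheta(p_l)=\tfrac\pi3(n_j-n_l),\qquad p_1+p_2+p_3=0.\tag{17}$$

Let $\ell=L+\ln2-\gamma$, where $\gamma$ is Euler's constant, and let $t_j=\pi n_j/(3\ell)$. Then (17) reads

$$p_j=t_j-\frac1\ell\Big[\tilde\delta(p_j)-\frac13\sum_l\tilde\delta(p_l)\Big],\qquad\tilde\delta(p)=\frac{\zeta(3)}3p^3-\frac{\zeta(5)}5p^5+O(p^7).$$

For large $L$ this is a contraction, with a unique small solution. We iterate it twice and use the identities

$$\textstyle\sum t_j^3=3t_1t_2t_3,\qquad\sum t_j^4=\frac12\big(\sum t_j^2\big)^2,\qquad\sum t_j^6=\frac14\big(\sum t_j^2\big)^3+3(t_1t_2t_3)^2.$$

For $\mathcal E_{mn}=|\mathbf k|^2$ this gives, with $\lambda=\lambda_{mn}$ and $\nu=\nu_{mn}$,

$$\mathcal E_{mn}=\frac\lambda{\ell^2}-\frac{\zeta(3)\lambda^2}{2\ell^5}+\frac{\zeta(5)}{\ell^7}\Big(\frac9{40}\lambda^3+\frac45\nu^2\Big)+\frac{7\zeta(3)^2\lambda^3}{16\,\ell^8}+O(\ell^{-9}).\tag{18}$$

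The equality $\mathcal E_{mn}=\mathcal E_{nm}$ is exact. The numbers $\lambda$ and $\nu$ determine the unordered pair $\{m,n\}$. Two different unordered pairs with the same $\lambda$ thus have energies at least $c\ell^{-7}$ apart.

### C. Joining the corners

Let $\mathcal R$ be the rotation with $\mathcal Ru_j=u_{j+1}$, and let $\omega=e^{2\pi i/3}$. Replacing $q$ by $\mathcal Rq$ multiplies the amplitude in (16) by $e^{2i\vartheta(q_2)-2i\vartheta(q_3)}$. By (17), this factor equals $\omega^{m-n}$ for all six $q$, because $n_j-n_{j+1}\equiv m-n\pmod3$. Hence $\Phi(\mathcal Rx)=\omega^{m-n}\Phi(x)$.

The three corner solutions

$$\Phi^{(c)}(x)=\omega^{c(m-n)}\Phi^{(3)}(\mathcal R^{-c}x),\qquad c=1,2,3,$$

therefore share the plane-wave part $\Phi$. Any two of them have the same wall function along their common wall.

Let $\bar d=\max_jd_j$, so that $\bar d\ge L+|x|/2$. Choose a smooth partition of unity $\xi_c$, with bounded derivatives and with $\xi_c$ supported in $\{d_c\ge\bar d-1\}$. We define

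$$\Theta_{mn}=\sum_c\xi_c\Phi^{(c)}.$$

Where two supports overlap, (14) shows that the corresponding corner solutions and their gradients differ by $O(e^{-3\bar d/4})$. The terms of $\Delta\Theta_{mn}$ containing derivatives of the $\xi_c$ involve only these differences. On the support of $\xi_3$, Eq. (13) gives $w_3(w_1+w_2+w_3)\Phi^{(3)}=O(e^{-\bar d/2})$. Consequently

$$(H_\epsilon-\mathcal E_{mn})\Theta_{mn}=-2\epsilon\sum_c\xi_c\,w_{c+1}w_{c+2}\,\Phi^{(c)}+O(e^{-L/2-|x|/4}),\tag{19}$$

with indices taken modulo 3.

By (13)–(15), $\Theta_{mn}$ differs from $\mathbb 1_{T_L}\Phi$ by boundary layers of $L^2$ norm $O(\sqrt L)$. Moreover, $\Phi(Lx)$ tends to the Dirichlet eigenfunction of Sec. II C. Thus

$$L^{-2}\langle\Theta_{mn},\Theta_{m'n'}\rangle\to18\sqrt3\,\delta_{mm'}\delta_{nn'}.\tag{20}$$

## IV. PERTURBATION OF THE TODA SPECTRUM

### A. General result

We prove three statements. Each holds for every $\epsilon\in[0,1]$, including the canonical value $\epsilon=1$.

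**(A) Fixed level.** Fix $\epsilon$ and a Dirichlet eigenvalue $\lambda$, and let $L\to\infty$. The eigenvalues of $H_\epsilon$ with $L^2E\to\lambda$ can be labelled by the pairs $(m,n)$ with $\lambda_{mn}=\lambda$, in such a way that $E^0_{mn}=\mathcal E_{mn}+O(e^{-L/4})$ and

$$E^0_{mn}-E^\epsilon_{mn}=g_{mn}\,\frac{\Gamma(\frac14)^8}{36}\,\kappa(\epsilon)\,\frac{\nu_{mn}^2}{\ell^8}+o(\ell^{-8}).\tag{21}$$

Here $g_{mn}=1$ if $m=n$ or $m\not\equiv n\pmod3$. Otherwise $g_{mn}=2$ for one member of the doublet $(m,n),(n,m)$, and $g_{mn}=0$ for the other. The function $\kappa$ is the same for all levels. It is defined in (26) and satisfies

$$\epsilon\le\kappa(\epsilon)\le\epsilon+\epsilon^2/6.\tag{22}$$

The spectral projections of $H_\epsilon$ and $H_0$ on this group of eigenvalues differ in norm by $o(L^{-3})$.

**(B) All levels.** Put $\Lambda=L+\frac12\ln E_N^0$. There are absolute constants $C$ and $\Lambda_0$ such that, for all $\epsilon$, $L$ and $N$ with $\Lambda\ge\Lambda_0$,

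$$0\le1-\frac{E_N^\epsilon}{E_N^0}\le C\,\frac{\ln\Lambda}\Lambda.\tag{23}$$

By (11), $\Lambda\ge L-\ln L-C$ for large $L$. The supremum of the relative error over all levels is therefore $O(\ln L/L)$.

**(C) High levels.** If in addition $E_N^0\ge\Lambda^{54}$, then, with $\phi=\arcsin\epsilon$ and an absolute implied constant,

$$1-\frac{E_N^\epsilon}{E_N^0}=\frac{\phi(\pi+\phi)}{3\Lambda^2}+O(\Lambda^{-3}).\tag{24}$$

At fixed volume $\Lambda\sim\frac12\ln N$. For $\epsilon=1$ the relative error is then asymptotic to $\pi^2/\ln^2N$.

### B. The corner constant

Since $wh$ decays exponentially, (9) shows that $v\mapsto\int whv$ is bounded in the norm $a_\epsilon[v]^{1/2}$. Let $v_\epsilon$ represent this functional in the completion of $C_c^\infty$. We set

$$S=\int wh^2,\qquad Q_\epsilon=a_\epsilon[v_\epsilon]=\sup_{v\ \mathrm{real}}\Big(2\int whv-a_\epsilon[v]\Big),\tag{25}$$

$$\kappa(\epsilon)=\epsilon+2\epsilon^2Q_\epsilon/S.\tag{26}$$

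To bound $Q_\epsilon$, note that $A_0h=0$ and $|\nabla\sqrt w|^2=w/4$. An integration by parts, justified by (13), gives $a_0[\sqrt w\,h]=S/4$. Applying (8) twice, we obtain

$$0\le Q_\epsilon\le\frac1{\sqrt3}\int w^{3/2}h^2\le\frac13\,a_0[\sqrt w\,h]=\frac S{12}.$$

This proves (22).

The integral $S$ has a closed form. We have $w=4\sqrt{Y_1Y_2}$ and $dy=d\ln Y_1\,d\ln Y_2/(2\sqrt3)$. Parseval's formula for (12) on the lines $\sigma_j=\frac14$ gives

$$S=\frac1{32\sqrt3\,\pi^3}\iint|\Gamma(\tfrac14+it)\Gamma(\tfrac14+it')|^6\cosh\pi(t+t')\,dt\,dt'.$$

By parity, the double integral equals $I^2$, where $I=\int|\Gamma(\frac14+it)|^6\cosh\pi t\,dt$. The de Branges-Wilson integral [17] states that, for $a_1,\dots,a_4>0$,

$$\frac1{4\pi}\int_{\mathbb R}\frac{\prod_j|\Gamma(a_j+it)|^2}{|\Gamma(2it)|^2}\,dt=\frac{\prod_{j<l}\Gamma(a_j+a_l)}{\Gamma(a_1+a_2+a_3+a_4)}.$$

Take $a_1=a_2=a_3=\frac14$ and let $a_4\downarrow0$ by dominated convergence. Since $|\Gamma(it)/\Gamma(2it)|^2=4\cosh\pi t$, we get $I=\pi^{3/2}\Gamma(\frac14)^4/\sqrt2$. Therefore

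$$S=\frac{\Gamma(\frac14)^8}{64\sqrt3}.\tag{27}$$

### C. Low levels and the splitting of doublets

We now prove (A). Write $H=H_\epsilon$ and $\|\psi\|_H^2=\langle\psi,H\psi\rangle$. The labels $a,b$ run over the pairs $(m,n)$ with $\lambda_{mn}=\lambda$.

By (11), $H\ge cL^{-2}$, and the number of eigenvalues with $L^2E\to\lambda$ equals the number of labels. All other eigenvalues are at least $cL^{-2}$ away. Let $\Pi$ be the spectral projection on the group, and let $R_a=(1-\Pi)(H-\mathcal E_a)^{-1}$. The spectral theorem gives

$$|R_a|\le CH^{-1},\qquad|R_a-H^{-1}|\le CL^{-2}H^{-2}.\tag{28}$$

**The residual.** Put $\theta_a=\Theta_a/\|\Theta_a\|$ and $f_a=(H-\mathcal E_a)\theta_a$. Let $F_c$ be the function $wh$ moved to the vertex $x_c$. We have $p_1p_2p_3\sim-\nu_aL^{-3}$, so (13), (19) and (20) give

$$L^4f_a=-2\epsilon\sum_cB_{ac}F_c+r_a,\qquad B_{ac}=\frac{4i\,\nu_a\,\omega^{c(m-n)}}{(18\sqrt3)^{1/2}},\tag{29}$$

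where

$$|r_a|\le o(1)\sum_ce^{-|x-x_c|/2}+CL^4e^{-L/2-|x|/4}.$$

The same equations give

$$L^8\langle\theta_a,f_b\rangle\to-2\epsilon S\sum_c\overline{B_{ac}}B_{bc}.\tag{30}$$

**The resolvent near a corner.** Let $\chi_c$ be a cutoff equal to 1 within distance $L/2$ of $x_c$ and to 0 beyond distance $L$, with $|\nabla\chi_c|\le C/L$. On its support, (7) gives $U^\angle_\epsilon\le2(U_\epsilon+6\mu)$. The right-hand side is non-negative everywhere by (4). Since $H\ge cL^{-2}$, we obtain

$$a_\epsilon[\chi_c\psi]\le C\|\psi\|_H^2,\tag{31}$$

where $a_\epsilon$ has been moved to the vertex $x_c$. Together with (9), this shows that $\|H^{-1/2}F_c\|$ is bounded and that $\|H^{-1/2}r_a\|\to0$.

Given $\eta>0$, choose $v\in C_c^\infty$ with $a_\epsilon[v-v_\epsilon]\le\eta^2$, and let $v_c$ be its copy at $x_c$. For $\psi\in C_c^\infty$ and large $L$,

$$\begin{aligned}\langle F_c,\psi\rangle&=\langle F_c,\chi_c\psi\rangle+o(1)\|\psi\|_H\\&=a_\epsilon(v_c,\chi_c\psi)+\big(O(\eta)+o(1)\big)\|\psi\|_H\\&=\langle Hv_c,\psi\rangle+\big(O(\eta)+o(1)\big)\|\psi\|_H.\end{aligned}$$

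The first line uses the decay of $F_c$, the second uses (31), and the third uses (7). Hence $\|H^{-1}F_c-v_c\|_H\le C\eta+o(1)$.

The $v_c$ have disjoint supports and fixed $L^2$ norms. Letting $L\to\infty$ and then $\eta\to0$, we conclude that

$$\langle F_c,H^{-1}F_{c'}\rangle\to Q_\epsilon\delta_{cc'},\qquad L^{-1}\|H^{-1}F_c\|\to0.$$

With (28) and (29), this yields

$$L^8\langle f_a,R_af_b\rangle\to4\epsilon^2Q_\epsilon\sum_c\overline{B_{ac}}B_{bc},\qquad\|R_af_a\|=o(L^{-3}).\tag{32}$$

**The effective matrix.** We have $(1-\Pi)\theta_a=R_af_a$. By (20) and (32), the vectors $\Pi\theta_a$ form a basis of the range of $\Pi$, and their Gram matrix $\mathsf G$ tends to the identity. The $\theta_a$ do not depend on $\epsilon$, so (32) also proves the claim about the projections.

Since $H\Pi\theta_b=\mathcal E_b\Pi\theta_b+\Pi f_b$, the matrix of $H$ in this basis is exactly

$$\operatorname{diag}(\mathcal E_a)+\mathsf G^{-1}\mathsf M,\qquad\mathsf M_{ab}=\langle\theta_a,f_b\rangle-\langle f_a,R_af_b\rangle.$$

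For $\epsilon=0$, Eq. (19) gives $\mathsf M=O(e^{-L/4})$, which proves the assertion about $E^0_{mn}$.

In general, (30) and (32) show that $L^8\mathsf M_{ab}\to-2S\kappa(\epsilon)\sum_c\overline{B_{ac}}B_{bc}$. For $a=(m,n)$ and $b=(m',n')$, the sum equals $8\nu_a\nu_b/(3\sqrt3)$ if $m-n\equiv m'-n'\pmod3$, and it vanishes otherwise. By (27),

$$L^8\mathsf M_{ab}\to-\frac{\Gamma(\frac14)^8}{36}\,\kappa(\epsilon)\,\nu_a\nu_b\,\mathbb 1_{m-n\equiv m'-n'}.\tag{33}$$

Distinct values of $\mathcal E_a$ are at least $cL^{-7}$ apart. A Schur complement then shows that entries connecting different unordered pairs change the eigenvalues only by $O(L^{-9})$. It remains to diagonalise the block of each unordered pair. Apart from the common factor in (33), this block is:

- the number 1, if $m=n$;
- the $2\times2$ identity, if $m\not\equiv n\pmod3$;
- the $2\times2$ matrix with all entries equal to 1, in the remaining case.

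The last matrix has eigenvalues 2 and 0. This proves (21).

### D. High levels and the uniform bound

Let $\mathcal N_\epsilon(E)$ count the eigenvalues not exceeding $E$. In this subsection $k$ is a positive number and $\Lambda=L+\ln k$. We show that for large $k$ and $\Lambda$, uniformly in $\epsilon$ and $L$,

$$\mathcal N_\epsilon(k^2)=\frac{3\sqrt3}{4\pi}k^2\Big[\big(\Lambda-\tfrac12\big)^2+\frac14-\frac{\pi^2}{36}+\frac{\phi(\pi+\phi)}3+O\big(\Lambda^2k^{-1/9}+\Lambda^2e^{-\Lambda}\big)\Big].\tag{34}$$

**Bracketing.** We use Dirichlet-Neumann bracketing [18] on squares of side $\tau=k^{-1/2}$. On one square, both counting functions of $-\Delta$ at energy $z\ge0$ equal $\tau^2z/4\pi+O(\tau\sqrt z+1)$. Note that $\mu\le k$.

Eq. (5) implies $H_\epsilon\ge(1-\tau)H_\epsilon+\tau(\bar w/\sqrt2-5\mu^2)$. For an upper bound it therefore suffices to count the eigenvalues of $H_\epsilon+\tau\bar w/\sqrt2$ up to $E'=k^2(1+C\tau)$.

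A square on which $\bar w$ reaches $k^3$ contributes nothing. The other squares lie in a triangle of inradius $\Lambda'=\Lambda+2\ln k$, and their boundary terms add up to $O(k^{3/2}\Lambda'^2)$. They are of two kinds.

- Suppose that $\bar w\le k^{9/8}$ somewhere on the square. Since $|\nabla U_\epsilon|\le C\bar w^2$, the potential varies over the square by $O(k^{7/4})$. These squares contribute the phase-space integral over their union, with an error $O(k^{7/4}\Lambda'^2)$.
- Any other square contributes only if it contains a point where $U_\epsilon\le E'$. By (4), $\varrho\le Ck$ at that point, which is thus within $Ck/\bar w\le Ck^{-1/8}$ of a canyon axis. These squares contribute $O(k^{15/8}\Lambda')$.

For the lower bound we keep the squares of the first kind, with Dirichlet conditions. The omitted part of $\{U_\epsilon<k^2\}$ has area $O(k^{-1/8})$, because its width $Ck/\bar w$ decays exponentially along each canyon. Altogether,

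$$\mathcal N_\epsilon(k^2)=\frac1{4\pi}\int(k^2-U_\epsilon)_+\,dx+O(k^{2-1/9}\Lambda^2).\tag{35}$$

**The phase-space integral.** Dividing $U_\epsilon$ by $k^2$ amounts to replacing $L$ by $\Lambda$. After this replacement we integrate over the sector where $w_3$ is smallest and multiply by 3. By (7), using $U_\epsilon^\angle$ in place of $U_\epsilon$ changes the result by at most a factor $1+O(e^{-\Lambda})$ and a shift of $\Lambda$ by $O(e^{-\Lambda})$.

Put $w_{1,2}=e^{r\pm s}$. Then $dx=\frac4{\sqrt3}\,dr\,ds$, the sector is $r\ge-\Lambda+|s|/3$, and

$$U^\angle_\epsilon=e^{2r+2|s|+2\varphi(s)},\qquad\varphi(s)=\tfrac12\ln\big(1-2\epsilon e^{-2|s|}+e^{-4|s|}\big).$$

Integrating over $r$ gives

$$3\int_{\rm sector}(1-U_\epsilon^\angle)_+\,dx=4\sqrt3\int\mathcal G\big(\Lambda-\tfrac43|s|-\varphi(s)\big)\,ds,$$

where $\mathcal G(z)=z-\frac12+\frac12e^{-2z}$ for $z>0$, and $\mathcal G(z)=0$ otherwise.

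We have $|\mathcal G'(z)-1|\le\min(1,e^{-2z})$ and $|\varphi|\le|\ln(1-e^{-2|s|})|$, and $\varphi$ is bounded above. Up to $O(e^{-\Lambda})$, the last integral is therefore the sum of

$$\int\mathcal G\big(\Lambda-\tfrac43|s|\big)\,ds=\tfrac34\Big[\big(\Lambda-\tfrac12\big)^2+\tfrac14\Big]+O(e^{-2\Lambda})$$

and

$$-\int\varphi\,ds=\sum_{j\ge1}\frac{\cos j(\frac\pi2-\phi)}{j^2}=\frac{\phi(\pi+\phi)}4-\frac{\pi^2}{48}.$$

Inserting these in (35) proves (34).

**The eigenvalues.** Let $k^2=E_N^0\ge\Lambda^{54}$. The remainder in the bracket of (34) is then $O(1/\Lambda)$. Applying (34) to $H_0$ at and just below $k^2$ determines $N$ to this accuracy. For bounded $z$ it follows that

$$\mathcal N_\epsilon\big(k^2(1-z\Lambda^{-2})\big)-N=\frac{3\sqrt3}{4\pi}k^2\Big[\frac{\phi(\pi+\phi)}3-z+O(\Lambda^{-1})\Big].$$

The change of sign locates $E_N^\epsilon$ and proves (24). It also proves the upper bound in (23) for this range.

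If instead $E_N^0<\Lambda^{54}$, then $L\ge\Lambda/2$ and $E_N^0\le L^{55}$ for large $\Lambda$. Applying (11) to both operators gives the upper bound in (23). The lower bound in (23) follows from $U_\epsilon\le U_0$. This completes the proof of (B) and (C).

## V. DISCUSSION

The accuracy of the Toda approximation near the singularity does not depend on closing the canyons. Eqs. (18) and (21) give each Mixmaster level explicitly up to an error of order $\ell^{-8}$. For the ground state of the canonical model,

$$E_1^0-E_1^1=\frac{\pi^6\,\Gamma(\frac14)^8}{6561}\,\frac{\kappa(1)}{\ell^8}+o(\ell^{-8}),\qquad1\le\kappa(1)\le\tfrac76.$$

Smoothing only lowers the coefficient, to $\kappa\simeq D^{-12}$, and leaves the power unchanged. By contrast, a triangular box misses the $\zeta(3)$ term of (18). The relative size of that term depends on the level, so no single choice of box can absorb it.

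The order $\ell^{-8}$ is optimal for the Toda approximation. The doublets with $m\equiv n\pmod3$, beginning with $(1,4)$ and $(4,1)$, are degenerate in the Toda system up to exponentially small terms. They are split at order $\ell^{-8}$ in the Mixmaster, for every $D\ge1$. No adjustment of the Toda coupling can reproduce both members to $o(\ell^{-8})$.

Our results concern the spectrum at fixed $\Omega$ and do not treat the coupling to the isotropic motion. They require large $\Lambda$, that is, an anisotropy energy large compared with the curvature scale $\mu^2$, and so they exclude the harmonic regime. We do not claim that the uniform rate (23) is sharp, and we have not found $\kappa(1)$ in closed form.
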